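\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\newcommand{\So}{\Sigma_0}
\newcommand{\bd}{\bm\cdot}

\begin{document}

\title{Additive bases of all finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence over a finite abelian group $G$ is called regular if each proper subgroup $H$ contains fewer than $|H|$ of its terms. The invariant $\mathsf c_0(G)$, which goes back to Olson and Peng, is the least length that forces the nonempty subsequence sums of a regular sequence to cover $G$. Gao, Han, Qian, Qu and Zhang conjectured that $\mathsf c_0(G)$ equals an explicit number $m(G)$. We prove this conjecture for every finite abelian group. The main step is to show that a sequence of nonzero elements whose set of subsequence sums has trivial stabilizer has length at most $|G|/\rho+2\rho-4$, for every positive integer $\rho\leq |G|/\exp(G)$. For $G=C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$ and $n_1<n_2$, this gives the exact maximum $n_2+2n_1-4$. We also describe the extremal sequences for $\mathsf c_0(G)$ when $G$ is a noncyclic group of odd order other than $C_p^2$ and $C_p^3$.
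\end{abstract}

\maketitle

\section{Introduction and main results}

Let $G$ be a nontrivial finite abelian group in additive notation. We write $p$ for the least prime factor of $|G|$, $\mathsf r(G)$ for the rank of $G$ and $\exp(G)$ for its exponent. A sequence $S$ over $G$ is an {\sl additive basis} of $G$ if the sums of its nonempty subsequences cover $G$. For a subgroup $H$, the terms of $S$ lying in $H$ form a subsequence $S_H$, and $S$ is {\sl regular} if $|S_H|<|H|$ whenever $H\neq G$. The invariant $\mathsf c_0(G)$ is the least $t$ for which all regular sequences over $G$ with at least $t$ terms are additive bases. Answering a question of Olson, Peng \cite{Peng1,Peng2} computed it for the elementary abelian groups. Put
\[
m(G)=\begin{cases}
|G|, & \text{if $G$ is cyclic},\\
2p-1, & \text{if } G=C_p\oplus C_p,\\
pk+2p-3, & \text{if $G=C_p\oplus C_{pk}$ with $k\geq 2$},\\
|G|/p+p-2, & \text{in all other cases}.
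\end{cases}
\]
Gao, Han, Qian, Qu and Zhang \cite{GHQQZ} conjectured that $\mathsf c_0(G)=m(G)$. We follow the formulation in \cite{GLQW}; for the third line see also Qu and Han \cite{QH2}. By \cite{GHQQZ,GLQW,GQZ,Peng1,Peng2,QH1,QH2,QL}, the conjecture holds for
\begin{enumerate}
\item cyclic groups, groups of even order and $p$-groups;
\item groups of rank at least $3$, apart from some groups of rank $3$ or $4$ with $p\leq 7$ and $|G|<3.72\times 10^7$;
\item the groups $C_3\oplus C_{3q}$ with $q$ prime;
\item the groups $C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, $p\geq3$, $n_1\geq 2p$ and $n_1n_2\geq 72p^6$.
\end{enumerate}
Item (4) is the main theorem of Gao, Li, Qu and Wang \cite{GLQW}. More recently, Yang \cite{Yang} obtained upper bounds for groups of rank $2$ with $n_1$ prime. In particular, he proved that $\mathsf c_0(C_p\oplus C_{pk})\leq pk+p^2-p-1$ for $p\geq 3$ and $k\geq2$.

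Our first result settles the conjecture.

\begin{theorem}\label{mainthm}
For every nontrivial finite abelian group $G$ we have $\mathsf c_0(G)=m(G)$.
\end{theorem}

Of the cases listed above, the proof uses only Peng's results for $C_p^2$ and $C_p^3$. All other groups are handled together by the next theorem, which needs no regularity assumption. Call a sequence {\sl aperiodic} if its terms are nonzero and the set of its subsequence sums, the empty sum included, is not invariant under any nonzero translation.

\begin{theorem}\label{aperthm}
Let $G$ be a nontrivial finite abelian group and let $\rho$ be an integer with $1\leq \rho\leq |G|/\exp(G)$. Then every aperiodic sequence $S$ over $G$ satisfies
\[
|S|\leq \frac{|G|}{\rho}+2\rho-4 .
\]
If $G=C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$ and $n_1<n_2$, then the maximal length of an aperiodic sequence over $G$ is exactly $n_2+2n_1-4$.
\end{theorem}

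The method also identifies the extremal sequences. This inverse problem was studied by Qu and Han \cite{QH1} for some of the groups with known $\mathsf c_0(G)$, and we claim no novelty for the groups treated there.

\begin{theorem}\label{invthm}
Let $G$ be a noncyclic abelian group of odd order, other than $C_p^2$ and $C_p^3$, and let $S$ be a regular sequence over $G$ of length $\mathsf c_0(G)-1$.
\begin{enumerate}
\item Suppose that $G$ is not of the form $C_p\oplus C_{pk}$. Then $S$ fails to be an additive basis if and only if there are a subgroup $H$ of index $p$ and an element $g\notin H$ such that $|S_H|=|H|-1$ and the other $p-2$ terms of $S$ lie in $(g+H)\cup(-g+H)$.
\item Suppose that $G=C_p\oplus C_{pk}$. Then $S$ fails to be an additive basis if and only if, after changing the signs of some terms, $S$ consists of $\alpha p-2$ copies of $g$ and $\beta p-2$ copies of $h$, where $G=\langle g,h\rangle$, the integers $\alpha,\beta\geq2$ have sum $k+2$, and either $\beta=2$ or $pg=ph$.
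\end{enumerate}
\end{theorem}

To prove Theorem \ref{aperthm} we delete terms one at a time and watch the set of elements that are not subsequence sums. An isoperimetric inequality (Lemma \ref{iso}) shows that a well chosen deletion enlarges this set by a definite amount. When the remaining terms become concentrated in a proper subgroup, we pass to that subgroup.

Several ingredients come from earlier work. The reduction to a trivial stabilizer is taken from \cite{GHQQZ,GQZ}, and we count sums coset by coset as in \cite[Corollary 3.3]{GLQW}. Measuring the effect of a term $g$ by $|(B+g)\setminus B|$ is the method of Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ol}. It was applied to subset sums with trivial stabilizer in \cite{DGMS}. Lower bounds of the shape $p(|S|-p+2)$ for the number of sums over $C_p^2$, to which Proposition \ref{key} is related, were proved by Matom\"aki \cite{Mat}.

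\section{Notations and Preliminaries}

Sequences are finite and unordered, and may have repeated terms. As in \cite{GLQW}, we write $S=g_1\bd\ldots\bd g_\ell$ and $|S|=\ell$, and $g^{[k]}$ stands for $k$ copies of $g$. The notation $T\mid S$ means that $T$ is a subsequence of $S$, possibly empty, and then $S\bd T^{[-1]}$ is what remains of $S$ when $T$ is deleted. The set of terms of $S$ is $\supp(S)$, and $\langle S\rangle$ is the subgroup that they generate. Let $\Sigma(S)$ be the set of sums of the nonempty subsequences of $S$, and let $\So(S)=\Sigma(S)\cup\{0\}$. Thus
\[
\So(S\bd T)=\So(S)+\So(T).
\]
Changing the sign of a term replaces $\So(S)$ by a translate.

For a nonempty set $B\subseteq G$ and $g\in G$, put
\[
\st(B)=\{x\in G: B+x=B\}\qquad\text{and}\qquad \lambda_B(g)=|(B+g)\setminus B|.
\]
We also put $\lambda_\emptyset(g)=0$. A sequence $S$ is aperiodic exactly when $0\notin\supp(S)$ and $\st(\So(S))=\{0\}$. This property does not depend on the ambient group, because $\st(\So(S))\subseteq\So(S)$.

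\begin{lemma}[Kneser, see {\cite[Theorem 4.4]{Na}}]\label{Kneser}
If $A_1,\ldots,A_r$ are nonempty subsets of $G$ and $\st(A_1+\cdots+A_r)=\{0\}$, then
\[
|A_1+\cdots+A_r|\geq |A_1|+\cdots+|A_r|-(r-1).
\]
\end{lemma}

\begin{lemma}[\cite{GQZ}, see also {\cite[Lemma 2.2]{GLQW}}]\label{lower}
The inequality $\mathsf c_0(G)\geq m(G)$ always holds.
\end{lemma}

\begin{lemma}[Peng \cite{Peng1,Peng2}]\label{Peng}
For every prime $p$, we have $\mathsf c_0(C_p^2)=2p-1$ and $\mathsf c_0(C_p^3)=p^2+p-2$.
\end{lemma}

The Davenport constant $\mathsf D(G)$ is the least $t$ such that $0\in\Sigma(S)$ for all sequences $S$ over $G$ with $|S|\geq t$. The following facts are classical, see \cite{GeK}.

\begin{lemma}\label{Dav}
We have $\mathsf D(C_{n_1}\oplus C_{n_2})=n_1+n_2-1$ for $1\leq n_1\mid n_2$, and $\mathsf D(C_q^3)=3q-2$ for every prime $q$. Moreover, $\mathsf D(G)\leq \mathsf D(K)\,[G:K]$ for every subgroup $K$ of $G$.
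\end{lemma}

The next lemma is needed only for Theorem \ref{invthm}.

\begin{lemma}[{\cite[Lemma 3.1]{GHQQZ}}]\label{three}
Let $|G|$ be odd, and let $A$ consist of three nonzero elements of $G$, no two of which are equal or opposite. Then $|\So(A)|\geq7$.
\end{lemma}

We record some standard consequences of Kneser's theorem.

\begin{lemma}\label{basic}
Let $S$ be a sequence over $G$.
\begin{enumerate}
\item If $S$ is aperiodic, then so are its subsequences, $|\So(S)|\geq |S|+1$, and $|S|\leq |G|-2$.
\item Let $H=\st(\So(S))$ and $V=S\bd S_H^{[-1]}$. Then the image of $V$ in $G/H$ is aperiodic, and $|\So(S)|\geq(|V|+1)|H|$.
\item If $S$ is aperiodic and has two terms that are neither equal nor opposite, then $|\So(S)|\geq|S|+2$.
\item If $S$ is aperiodic and $|S|=|G|-2\geq1$, then $\supp(S)\subseteq\{g,-g\}$ for some $g$ with $G=\langle g\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
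(1) If $T\mid S$, then $\st(\So(T))\subseteq\st(\So(S))$. Lemma \ref{Kneser}, applied to the sets $\{0,g\}$ with $g$ running over the terms of $S$, gives $|\So(S)|\geq|S|+1$. Finally, $\So(S)\neq G$ because $G$ is nontrivial.

(2) We have $\So(S)=\So(V)+H$, and the image of this set in $G/H$ has trivial stabilizer. If $H=G$ there is nothing more to prove, and otherwise (1) applies.

(3) Two such terms $x,y$ give four distinct sums $0,x,y,x+y$. Apply Lemma \ref{Kneser} to this set and the sets $\{0,g\}$ for the other terms.

(4) Here $|\So(S)|=|S|+1=|G|-1$, so $\supp(S)\subseteq\{g,-g\}$ by (3). Then $|\langle g\rangle|\geq|G|-1>|G|/2$.
\end{proof}

\section{Proof of Theorem \ref{aperthm}}

We begin with two lemmas on sets that are moved only slightly by a family of translations. Inequality \eqref{conn} below is an instance of the edge-connectivity property of vertex-transitive graphs (compare Mader \cite{Mad}), and we prove it directly.

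\begin{lemma}\label{osc}
Let $B,R\subseteq G$ and $\lambda\geq0$, and suppose that $\lambda_B(g)\leq\lambda$ for all $g\in R$. Let $K\subseteq L$ be subgroups of $G$, where $L$ is generated by a subset of $R$. For a coset $Z$ of $L$, put
\[
\omega(Z)=\max_Y|B\cap Y|-\min_Y|B\cap Y|,
\]
where $Y$ runs over the cosets of $K$ contained in $Z$. Then $\sum_{Z\in G/L}\omega(Z)\leq\lambda$.
\end{lemma}

\begin{proof}
We may assume that $K\neq L$. Choose $g_1,\ldots,g_k\in R\cap L$, with $k$ minimal, whose images $\bar g_i$ generate $L/K$. By minimality, any $j$ of these images generate a subgroup of order at least $2^j\geq j+1$.

Let $A$ be a nonempty proper subset of $L/K$, and suppose that exactly $j$ of the $\bar g_i$ lie in $\st(A)$. Then $j\leq k-1$. For each of the other $k-j$ indices, $(A+\bar g_i)\setminus A$ is a nonempty union of cosets of $\st(A)$. Hence
\begin{equation}\label{conn}
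\sum_{i=1}^k\lambda_A(\bar g_i)\geq (k-j)(j+1)\geq k.
\end{equation}

For $\nu\geq1$, let $A_\nu=\{Y\in G/K:|B\cap Y|\geq \nu\}$. Given $Z$, there are exactly $\omega(Z)$ integers $\nu$ for which $A_\nu$ contains some, but not all, of the cosets of $K$ in $Z$. Applying \eqref{conn} to a translate of the part of $A_\nu$ in $Z$, for each such pair $(Z,\nu)$, we get
\[
k\sum_Z\omega(Z)\leq\sum_{i=1}^k\sum_{\nu\geq1}\lambda_{A_\nu}(\bar g_i).
\]
On the other hand, for each $i$,
\[
\sum_{\nu\geq1}\lambda_{A_\nu}(\bar g_i)
=\sum_{Y\in G/K}\max\{0,\,|(B+g_i)\cap Y|-|B\cap Y|\}
\leq\lambda_B(g_i)\leq\lambda.
\]
The lemma follows.
\end{proof}

\begin{lemma}\label{iso}
Let $R$ be a generating set of $G$, and let $\lambda$ be an integer with $1\leq\lambda<|G|/\exp(G)$. If $B\subseteq G$ satisfies $\lambda_B(g)\leq\lambda$ for all $g\in R$, then
\[
|B|\leq\lambda^2+\lambda\qquad\text{or}\qquad|G\setminus B|\leq\lambda^2 .
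\]
\end{lemma}

\begin{proof}
Put $b=|B|$ and $d=|G\setminus B|$, and suppose that $b\geq\lambda^2+\lambda+1$ and $d\geq\lambda^2+1$.

\medskip
\noindent{\bf Claim.} If $L$ is generated by a subset of $R$, then $|L|\leq\lambda$ or $[G:L]\leq\lambda$.
\medskip

Suppose that both numbers exceed $\lambda$. Call a coset of $L$ mixed if it meets both $B$ and $G\setminus B$. By Lemma \ref{osc} for the pair $\{0\}\subseteq L$, there are at most $\lambda$ mixed cosets. So one of the sets $B$ and $G\setminus B$, say $X$, misses some coset of $L$. By Lemma \ref{osc} for the pair $L\subseteq G$, every coset of $L$ then contains at most $\lambda<|L|$ elements of $X$. In particular, every coset that meets $X$ is mixed. Hence $|X|\leq\lambda^2$, a contradiction. This proves the Claim.

Every cyclic subgroup of $G$ has index greater than $\lambda$, so the Claim gives $\ord(g)\leq\lambda$ for all $g\in R$. Take a minimal subset of $R$ that generates a subgroup $G_2$ of order greater than $\lambda$. Remove one element from this subset, and let $G_1$ be the subgroup generated by the rest. Put $G_0=\{0\}$, $G_3=G$, $t_i=[G_i:G_{i-1}]$ and $c=|G_2|=t_1t_2$. Then $t_1\leq\lambda$ by minimality, $t_2\leq\lambda$ by the bound on the orders, and $t_3\leq\lambda$ by the Claim. In particular $\lambda<c\leq\lambda^2$.

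For $0\leq i\leq3$, let
\[
f_i(x)=\frac{|B\cap(x+G_i)|}{|G_i|}\qquad\text{and}\qquad E_i=\sum_{x\in G}f_i(x)^2 .
\]
Then $E_0-E_3=b-b^2/|G|=bd/(b+d)$. Fix $i\in\{1,2,3\}$, and define $\omega$ as in Lemma \ref{osc} for the pair $G_{i-1}\subseteq G_i$. On a coset $Z$ of $G_i$, the function $f_{i-1}$ has mean $f_i$ and takes its values in an interval of length $\omega(Z)/|G_{i-1}|$. Its variance on $Z$ is at most a quarter of the square of this length. Therefore
\[
4(E_{i-1}-E_i)=4\sum_{x\in G}\bigl(f_{i-1}(x)-f_i(x)\bigr)^2
\leq\frac{t_i}{|G_{i-1}|}\sum_{Z\in G/G_i}\omega(Z)^2 .
\]
We have $\omega(Z)\leq|G_{i-1}|$ and $\sum_Z\omega(Z)\leq\lambda$. So the right side is at most $t_i\lambda$ for $i=1,2$, and at most $t_3\lambda^2/c\leq\lambda^3/c$ for $i=3$. Using $(\lambda-t_1)(\lambda-t_2)\geq0$ and then $(c-\lambda)(\lambda^2-c)\geq0$, we obtain
\[
\frac{4bd}{b+d}\leq\lambda(t_1+t_2)+\frac{\lambda^3}{c}
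\leq\lambda^2+c+\frac{\lambda^3}{c}\leq2\lambda^2+\lambda .
\]
But $4bd/(b+d)=b+d-(b-d)^2/(b+d)$ increases with each of $b$ and $d$, so
\[
\frac{4bd}{b+d}\geq 2\lambda^2+\lambda+2-\frac{\lambda^2}{2\lambda^2+\lambda+2}>2\lambda^2+\lambda .
\]
This contradiction completes the proof.
\end{proof}

The following function converts Lemma \ref{iso} into a count of terms. For real $z\geq0$, let $s(z)$ be the least positive integer $s$ with $z\leq s(s+1)$. For a positive integer $\rho$ and $0\leq x\leq y$, put
\[
I_\rho(x,y)=\int_x^y\frac{dz}{\min\{\rho,s(z)\}} .
\]

\begin{lemma}\label{I}
Let $\rho,\tau,t,\lambda$ be positive integers and let $0\leq x<y$.
\begin{enumerate}
\item $I_\rho(x,y)\geq(y-x)/\rho$, with equality if $\rho=1$.
\item If $y\geq\rho^2$, then $I_\rho(1,y)=y/\rho+\rho-2$.
\item If $\rho\geq2$ and $y-x\leq\rho(\rho-1)$, then $I_{\rho-1}(x,y)\leq I_\rho(x,y)+1$.
\item If $\lambda\geq\rho$ or $x\leq\lambda^2$, then $I_\rho(x,x+\lambda)\geq1$.
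\item If $\rho\leq t\tau$, then $I_\tau(x,y)\leq I_\rho(tx,ty)$.
\item If $\tau=1$, or if $x\geq1$ and $y\geq\tau^2$, then $I_\tau(x,y)\leq 2(y-x)/(\tau+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear.

(2) We have $s(z)=j$ on the interval $(j(j-1),j(j+1)]$, which has length $2j$. Hence $I_\rho(0,y)=2(\rho-1)+(y-\rho(\rho-1))/\rho$. Now subtract $I_\rho(0,1)=1$.

(3) The two integrands differ by at most $1/(\rho(\rho-1))$.

(4) In either case $\min\{\rho,s(z)\}\leq\lambda$ for $z\leq x+\lambda$.

(5) From $z\leq s(s+1)$ we get $tz\leq ts(ts+1)$, so $s(tz)\leq t\,s(z)$. Thus $\min\{\rho,s(tz)\}\leq t\min\{\tau,s(z)\}$, and a change of variable gives the result.

(6) The case $\tau=1$ is part of (1), so let $\tau\geq2$. The integrand is nonincreasing. Its mean over $[x,y]$ is therefore at most its mean over $[1,y]$, which is at most its mean over $[1,\tau^2]$. By (2), the last mean is $(2\tau-2)/(\tau^2-1)=2/(\tau+1)$.
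\end{proof}

For a finite abelian group $L$, possibly trivial, define the positive integer
\[
w(L)=\min\Bigl\{\frac{|L|}{\exp(L)},\ \bigl\lfloor\sqrt{|L|}\bigr\rfloor\Bigr\}.
\]

\begin{lemma}\label{w}
If $L$ is a subgroup of $M$, then $w(L)\leq w(M)\leq[M:L]\,w(L)$.
\end{lemma}

\begin{proof}
Let $t=[M:L]$. It suffices to check both inequalities for each of the two quantities in the minimum. For the first, they follow from $\exp(L)\leq\exp(M)\leq t\exp(L)$. For the second, put $a=\lfloor\sqrt{|L|}\rfloor$ and note that $a^2\leq|M|\leq t(a^2+2a)<(ta+1)^2$.
\end{proof}

For a positive integer $\rho$, we call a sequence $T$ {\sl $\rho$-spread} if
\[
w(\langle U\rangle)+|T|-|U|\geq\rho\qquad\text{for every }U\mid T .
\]
In that case $w(\langle T\rangle)\geq\rho$, and so $|\langle T\rangle|\geq\rho^2$. Deleting $j<\rho$ terms from a $\rho$-spread sequence leaves a $(\rho-j)$-spread sequence.

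\begin{prop}\label{key}
Let $T$ be an aperiodic $\rho$-spread sequence. Put $H=\langle T\rangle$ and $d=|H\setminus\So(T)|$. Then
\[
|T|-\rho+2\leq I_\rho(d,|H|).
\]
\end{prop}

\begin{proof}
Put $B=\So(T)$, so that $|B|=|H|-d$. We use induction on $|T|+\rho$. For $\rho=1$ the assertion is $|T|+1\leq|B|$, which holds by Lemma \ref{basic}(1). Let $\rho\geq2$. Then $T$ is nonempty.

If $|B|\leq\rho(\rho-1)$, then the induction hypothesis for $\rho-1$ and Lemma \ref{I}(3) give
\[
|T|-\rho+3\leq I_{\rho-1}(d,|H|)\leq I_\rho(d,|H|)+1,
\]
as required. From now on we assume that $|B|>\rho(\rho-1)$.

\medskip
\noindent{\bf Case 1.} For every term $g$ of $T$, the sequence $T\bd g^{[-1]}$ generates $H$ and is $\rho$-spread.
\medskip

Choose a term $g$ for which $\lambda=\lambda_B(g)$ is largest. Then $\lambda\geq1$, since $T$ is aperiodic. If $\lambda<\rho$, then $\lambda<w(H)\leq|H|/\exp(H)$ and $|B|>\lambda^2+\lambda$, so Lemma \ref{iso}, applied in $H$ with $R=\supp(T)$, gives $d\leq\lambda^2$. Thus $\lambda\geq\rho$ or $d\leq\lambda^2$, and $I_\rho(d,d+\lambda)\geq1$ by Lemma \ref{I}(4).

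Let $B'=\So(T\bd g^{[-1]})$. As $B=B'\cup(B'+g)$, we have
\[
(B+g)\setminus B\subseteq(B'+2g)\setminus(B'+g).
\]
Hence $\lambda\leq\lambda_{B'}(g)=|B|-|B'|$, that is, $|H\setminus B'|\geq d+\lambda$. The induction hypothesis for $T\bd g^{[-1]}$ now yields
\[
|T|-\rho+1\leq I_\rho(d+\lambda,|H|)\leq I_\rho(d,|H|)-1 .
\]

\medskip
\noindent{\bf Case 2.} For some term $g$ of $T$, the sequence $T\bd g^{[-1]}$ does not generate $H$ or is not $\rho$-spread.
\medskip

We first find a factorization $T=U\bd V$ such that, with $L=\langle U\rangle$ and $\tau=\rho-|V|$,
\begin{itemize}
\item[(a)] $V$ is nonempty and has no term in $L$;
\item[(b)] $\tau=\rho-1$ or $\tau=w(L)$.
\end{itemize}
If $T\bd g^{[-1]}$ does not generate $H$, take $V=g$. Otherwise there is $U\mid T\bd g^{[-1]}$ with $w(\langle U\rangle)+|T|-1-|U|<\rho$, and we put $V=T\bd U^{[-1]}$. Since $T$ is $\rho$-spread, we get $w(L)+|V|=\rho$. If a term of $V$ lay in $L$, then appending it to $U$ would give a subsequence violating the condition that $T$ is $\rho$-spread. So (a) and (b) hold.

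We have $1\leq\tau\leq\rho-1$, and $U$ is aperiodic and $\tau$-spread. Put $d'=|L\setminus\So(U)|$. By the induction hypothesis,
\begin{equation}\label{ind}
|T|-\rho+2=|U|-\tau+2\leq I_\tau(d',|L|).
\end{equation}
Let $\overline V$ be the image of $V$ in $H/L$, and put $u=|\So(\overline V)|$ and $t=[H:L]$. By (a), $2\leq u\leq t$. The set $B$ contains a translate of $\So(U)$ in each of $u$ cosets of $L$, so
\begin{equation}\label{prod}
|B|\geq u(|L|-d').
\end{equation}

\medskip
\noindent{\bf Subcase 2.1.} $u=t$.
\medskip

By \eqref{prod} we have $d\leq td'$. Moreover $t\tau\geq\rho$. This is clear if $\tau=\rho-1$, and if $\tau=w(L)$ then $t\tau\geq w(H)\geq\rho$ by Lemma \ref{w}. Lemma \ref{I}(5) gives
\[
I_\tau(d',|L|)\leq I_\rho(td',|H|)\leq I_\rho(d,|H|),
\]
and we are done by \eqref{ind}.

\medskip
\noindent{\bf Subcase 2.2.} $u<t$.
\medskip

We show that
\begin{equation}\label{u}
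u\geq\frac{2\rho}{\tau+1}.
\end{equation}
For $\tau=\rho-1$ this says that $u\geq2$. So let $\tau=w(L)$. Write $\st(\So(\overline V))=M/L$, and let $j$ be the number of terms of $T$ outside $M$, all of which belong to $V$. Since $u<t$, we have $M\neq H$, and thus $1\leq j\leq\rho-\tau$. Lemma \ref{basic}(2) gives $u\geq(j+1)[M:L]$. As $T$ is $\rho$-spread, Lemma \ref{w} gives
\[
\tau\,[M:L]\geq w(M)\geq w(\langle T_M\rangle)\geq\rho-j .
\]
Hence $u\geq(j+1)(\rho-j)/\tau$. This bound is concave in $j$, so it is smallest at $j=1$ or at $j=\rho-\tau$. At these two points it exceeds $2\rho/(\tau+1)$ by
\[
\frac{2(\rho-\tau-1)}{\tau(\tau+1)}\geq0\qquad\text{and}\qquad
\frac{(\tau-1)(\rho-\tau-1)}{\tau+1}\geq0,
\]
respectively. This proves \eqref{u}.

If $\tau\geq2$, then $|L|\geq\tau^2>1$, and $d'\geq1$ because $U$ is aperiodic. So Lemma \ref{I}(6) applies for every value of $\tau$. Together with \eqref{u}, \eqref{prod} and Lemma \ref{I}(1), it gives
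\[
I_\tau(d',|L|)\leq\frac{2(|L|-d')}{\tau+1}\leq\frac{u(|L|-d')}{\rho}\leq\frac{|B|}{\rho}\leq I_\rho(d,|H|).
\]
In view of \eqref{ind}, the proof is complete.
\end{proof}

\noindent{\bf Proof of Theorem \ref{aperthm}.}
\medskip

A nonempty aperiodic sequence $U$ satisfies $\So(U)\neq\langle U\rangle$. If $U$ is also $\tau$-spread, then Proposition \ref{key} and Lemma \ref{I}(2) give
\begin{equation}\label{spreadbound}
|U|\leq\frac{|\langle U\rangle|}{\tau}+2\tau-4 .
\end{equation}

Put $n=|G|$ and $a=\lfloor\sqrt n\rfloor$. Since $n\leq2a(a+1)$, the function $x\mapsto n/x+2x$ is nondecreasing on the integers $x\geq a$. We may therefore assume that $\rho\leq a$. As $n/\rho\geq\exp(G)\geq2$, the asserted bound is at least $2\rho-2$, so we may also assume that $|S|\geq\rho$.

If $S$ is $\rho$-spread, the bound follows from \eqref{spreadbound}. Suppose it is not. Choose $U\mid S$ minimizing $w(\langle U\rangle)+|S|-|U|$, and put $L=\langle U\rangle$ and $\tau=w(L)$. Then
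\[
\tau+|S|-|U|\leq\rho-1 .
\]
In particular, $U$ is nonempty and $\tau\leq\rho-1$. By minimality, $U$ is $\tau$-spread. If $\tau=|L|/\exp(L)$, then $|L|/\tau\leq\exp(G)\leq n/\rho$. If $\tau=\lfloor\sqrt{|L|}\rfloor$, then $|L|/\tau\leq\tau+2\leq\rho+1\leq n/\rho+1$. In both cases \eqref{spreadbound} gives
\[
|S|\leq|U|+\rho-1-\tau\leq\frac n\rho+\tau+\rho-4<\frac n\rho+2\rho-4 .
\]

Now let $G=\langle e\rangle\oplus\langle g\rangle$ with $\ord(e)=n_1$, $\ord(g)=n_2$, $n_1\mid n_2$ and $n_1<n_2$. The choice $\rho=n_1$ gives the upper bound $n_2+2n_1-4$. Put $h=e+g$ and
\[
S=g^{[n_2-2]}\bd h^{[n_1-1]}\bd(-h)^{[n_1-1]} .
\]
Then $\So(S)$ is the union of the sets $jh+(\langle g\rangle\setminus\{-g\})$ with $|j|\leq n_1-1$. Only $j=0$ contributes to $\langle g\rangle$. Every other coset of $\langle g\rangle$ contains two of these sets. They differ by the translation $n_1h=n_1g\neq0$, so together they fill the coset. Hence $\So(S)=G\setminus\{-g\}$, and $S$ is aperiodic of length $n_2+2n_1-4$. \qed

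\section{Proofs of Theorems \ref{mainthm} and \ref{invthm}}

Throughout this section $n=|G|$. The integer $n/\exp(G)$ divides $n$. It equals $1$ exactly when $G$ is cyclic, and it equals $p$ exactly when $G$ has the form $C_p\oplus C_{pk}$ with $k\geq1$. So the last line in the definition of $m(G)$ is the case $n/\exp(G)\geq p+1$.

\begin{lemma}\label{generic}
Suppose that $n/\exp(G)\geq p+1$ and $G\neq C_p^3$. Let $S$ be a sequence over $G$ such that $|S|\geq n/p+p-2$, or such that $p\geq3$ and $|S|\geq n/p+p-3$. Then $0\in\Sigma(S)$ and $S$ is not aperiodic.
\end{lemma}

\begin{proof}
We use Lemma \ref{Dav}. If $\mathsf r(G)\geq3$, then $G$ contains $C_q^3$ for some prime $q\geq p$, and
\[
\mathsf D(G)\leq(3q-2)n/q^3\leq n/q\leq n/p\leq|S|.
\]
If $G=C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, then $n_1>p$ and $p\mid n_2$, and
\[
\mathsf D(G)=\frac np+p-1-(n_1-p)\Bigl(\frac{n_2}p-1\Bigr).
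\]
The last product is a positive integer, and it is even if $p\geq3$. So again $\mathsf D(G)\leq|S|$. Thus $0\in\Sigma(S)$.

If $G$ is a $p$-group, the hypotheses force $n\geq p^4$. Otherwise $\exp(G)\geq pq$ for a prime $q>p$, and $n\geq pq(p+1)$. In both cases $n>p^2(p+1)$, and $n>p(p+1)^2$ if $p\geq3$. By Theorem \ref{aperthm} with $\rho=p+1$, an aperiodic sequence over $G$ has length at most
\[
\frac n{p+1}+2p-2=\Bigl(\frac np+p-2\Bigr)-\Bigl(\frac n{p(p+1)}-p\Bigr).
\]
The last bracket is positive, and it exceeds $1$ if $p\geq3$. Hence $S$ is not aperiodic.
\end{proof}

The next lemma is the reduction from \cite{GHQQZ,GQZ}, together with its case of equality.

\begin{lemma}\label{periodic}
Let $S$ be a regular sequence over $G$ that is not aperiodic, and suppose that $\So(S)\neq G$. Then $|S|\leq n/p+p-3$. If equality holds, then $H=\st(\So(S))$ satisfies $|H|\in\{p,n/p\}$, $|S_H|=|H|-1$ and $|S|-|S_H|=[G:H]-2$.
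\end{lemma}

\begin{proof}
A regular sequence has no zero term, so $\{0\}\neq H\neq G$, and thus $p\leq|H|\leq n/p$. Regularity gives $|S_H|\leq|H|-1$. Parts (1) and (2) of Lemma \ref{basic} give $|S|-|S_H|\leq n/|H|-2$. Finally, $|H|+n/|H|\leq n/p+p$, with equality only if $|H|\in\{p,n/p\}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mainthm}.}
\medskip

By Lemma \ref{Peng} we may assume that $G$ is neither $C_p^2$ nor $C_p^3$. Let $S$ be a regular sequence over $G$ with $|S|\geq m(G)$. In view of Lemma \ref{lower}, our task is to prove that $\Sigma(S)=G$.

We claim that $0\in\Sigma(S)$ and that $S$ is not aperiodic. If $G$ is cyclic, then $|S|\geq n=\mathsf D(G)$, and Lemma \ref{basic}(1) applies. If $G=C_p\oplus C_{pk}$ with $k\geq2$, then
\[
|S|\geq pk+2p-3\geq pk+p-1=\mathsf D(G),
\]
while aperiodic sequences have length at most $pk+2p-4$ by Theorem \ref{aperthm}. For the remaining groups the claim is Lemma \ref{generic}.

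Since $|S|\geq m(G)\geq n/p+p-2$, Lemma \ref{periodic} shows that $\So(S)=G$. As $0\in\Sigma(S)$, we conclude that $\Sigma(S)=G$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{invthm}.}
\medskip

(1) Here $|S|=n/p+p-3$. If $S$ has the stated form, then $\So(S)$ meets only $p-1$ cosets of $H$, so $S$ is not an additive basis.

Conversely, suppose that $\Sigma(S)\neq G$. By Lemma \ref{generic}, $\So(S)\neq G$ and $S$ is not aperiodic. So equality holds in Lemma \ref{periodic}. By parts (2) and (4) of Lemma \ref{basic}, the group $G/H$ is cyclic, and the terms of $S$ outside $H$ lie in $(g+H)\cup(-g+H)$ for some $g\notin H$. If $|H|=p$, then $\exp(G)\geq n/p$, which is excluded. Hence $H$ has index $p$, as required.

\medskip
(2) Here $k\geq p\geq3$ and $|S|=pk+2p-4\geq\mathsf D(G)$. So $S$ is an additive basis if and only if $\So(S)=G$. Neither this condition nor regularity is affected by changing signs.

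Suppose that $S=g^{[\alpha p-2]}\bd h^{[\beta p-2]}$ as in the statement. The images of $g$ and $h$ form a basis of $G/pG\cong C_p^2$. So the elements of $\So(S)$ in the coset $(p-1)(g+h)+pG$ are
\[
(p-1)(g+h)+i\,pg+j\,ph\qquad(0\leq i\leq\alpha-2,\ 0\leq j\leq\beta-2).
\]
If $\beta=2$ or $pg=ph$, there are at most $\alpha+\beta-3=k-1$ of them. Since $|pG|=k$, we get $\So(S)\neq G$.

Conversely, suppose that $\So(S)\neq G$. By Lemma \ref{periodic}, $S$ is aperiodic.

\medskip
\noindent{\bf Case 1.} Some proper subgroup $L$ contains at least $pk-2$ terms of $S$.
\medskip

By Lemma \ref{basic}(1), $|S_L|\leq|L|-2\leq pk-2$, so equality holds throughout. By Lemma \ref{basic}(4), we may assume that $S_L=g^{[pk-2]}$, where $L=\langle g\rangle$ has index $p$. Let $V=S\bd S_L^{[-1]}$, so that $|V|=2p-2$.

Suppose that two terms of $V$ are neither equal nor opposite. Write $V=V_1\bd V_2$ with $|V_1|=|V_2|=p-1$ and with these two terms in $V_1$. By Lemma \ref{basic}(3), $|\So(V_1)|\geq p+1$, so two elements of $\So(V_1)$ lie in the same coset of $L$. As $\So(S_L)$ misses just one element of $L$, the set $\So(S_L\bd V_1)$ contains this whole coset. The image of $V_2$ in $G/L\cong C_p$ has $p-1$ nonzero terms. It is not aperiodic, by Lemma \ref{basic}(1), so its sums cover $G/L$. It follows that $\So(S)=G$, a contradiction.

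Hence $V=h^{[2p-2]}$ up to signs, for some $h\notin L$. This is the stated form with $\alpha=k$ and $\beta=2$.

\medskip
\noindent{\bf Case 2.} Every proper subgroup omits at least $2p-1$ terms of $S$.
\medskip

Suppose that $S$ has a subsequence $A$ of three terms, no two of which are equal or opposite. Let $T=S\bd A^{[-1]}$. Since $3+(p-2)\leq2p-2$, the sequence $T$ still generates $G$ after the deletion of any $p-2$ terms. As $w(G)=p$, it follows that $T$ is $p$-spread. If $x\notin\So(S)$, then $x-\So(A)$ is disjoint from $\So(T)$. So $|G\setminus\So(T)|\geq7$ by Lemma \ref{three}. Proposition \ref{key} and Lemma \ref{I}(2) now give
\[
pk+p-5=|T|-p+2\leq I_p(1,n)-I_p(1,7)=pk+p-2-\frac{10}3,
\]
a contradiction.

Thus, after changing signs, $S=g^{[a]}\bd h^{[b]}$ with $G=\langle g,h\rangle$. As $\langle g\rangle$ and $\langle h\rangle$ are proper subgroups, we have $a,b\geq2p-1$. Write $a=pa_1+a_0$ and $b=pb_1+b_0$ with $p-1\leq a_0,b_0\leq2p-2$. Then $a_1,b_1\geq1$. The sequence $W=(pg)^{[a_1]}\bd(ph)^{[b_1]}$ over $pG\cong C_k$ satisfies
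\[
\So(S)=\So(W)+\So(g^{[a_0]}\bd h^{[b_0]}),
\]
so $\st(\So(W))=\{0\}$. Also $pg\neq0$ and $ph\neq0$, because $g^{[p-1]}$ and $h^{[p-1]}$ are aperiodic. Hence $W$ is aperiodic, and $|W|\leq k-2$ by Lemma \ref{basic}(1). Therefore
\[
|S|=p|W|+a_0+b_0\leq p(k-2)+4p-4=|S| .
\]
This forces $a_0=b_0=2p-2$ and $|W|=k-2$. By Lemma \ref{basic}(4), $pg=\pm ph$. Replacing $h$ by $-h$ if necessary, we obtain the stated form with $\alpha=a_1+2$ and $\beta=b_1+2$. \qed

\begin{remark}
Theorem \ref{aperthm} is not sharp for all groups. An aperiodic sequence over $C_p^2$ is regular, so by Lemma \ref{Peng} it has at most $2p-2$ terms, whereas the best choice of $\rho$ gives only about $2\sqrt2\,p$. This is why the proof of Theorem \ref{mainthm} relies on Peng's theorem for that group. We have not determined the maximal length of an aperiodic sequence over $C_m\oplus C_m$, or over groups of higher rank.
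\end{remark}

\begin{thebibliography}{99}

\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, \emph{A quadratic lower bound for subset sums}, Acta Arith. 129 (2007), 187--195.

\bibitem{EH} P. Erd\H os and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. 9 (1964), 149--159.

\bibitem{GHQQZ} W. Gao, D. Han, G. Qian, Y. Qu and H. Zhang, \emph{On additive bases II}, Acta Arith. 168 (2015), 247--267.

\bibitem{GLQW} W. Gao, Y. Li, Y. Qu and Q. Wang, \emph{Additive bases of abelian groups of rank 2}, arXiv:2112.02564.

\bibitem{GQZ} W. Gao, Y. Qu and H. Zhang, \emph{On additive bases III}, Acta Arith. 193 (2020), 293--308.

\bibitem{GeK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Mad} W. Mader, \emph{Minimale $n$-fach kantenzusammenh\"angende Graphen}, Math. Ann. 191 (1971), 21--28.

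\bibitem{Mat} K. Matom\"aki, \emph{On sumsets of multisets in $\mathbb Z_p^m$}, Electron. J. Combin. 20 (2013), no. 3, Paper 30.

\bibitem{Na} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.

\bibitem{Ol} J. E. Olson, \emph{An addition theorem modulo $p$}, J. Combin. Theory 5 (1968), 45--52.

\bibitem{Peng1} C. Peng, \emph{Addition theorems in elementary abelian groups I}, J. Number Theory 27 (1987), 46--57.

\bibitem{Peng2} C. Peng, \emph{Addition theorems in elementary abelian groups II}, J. Number Theory 27 (1987), 58--62.

\bibitem{QH1} Y. Qu and D. Han, \emph{An inverse theorem for additive bases}, Int. J. Number Theory 12 (2016), 1509--1518.

\bibitem{QH2} Y. Qu and D. Han, \emph{Additive bases of $C_p\oplus C_{p^n}$}, Int. J. Number Theory 13 (2017), 2453--2459.

\bibitem{QL} Y. Qu and Y. Li, \emph{Additive bases of $C_3\oplus C_{3q}$}, Colloq. Math. 169 (2022), 189--195.

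\bibitem{Yang} W. Yang, \emph{The zero-sum invariant on weak-regular sequences}, arXiv:2610.13103.

\end{thebibliography}

\end{document}
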